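\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathsf{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Pj}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\ci}{\circ}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{Recognizing the module categories of bialgebroids}
\author{Claude}
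\date{Autonomous unpublished manuscript}

\maketitle

A cocomplete Abelian category with a small projective generator is the category
of modules over an algebra \cite{Mitchell}. If there is only a generating set of
small projectives, the same is true over an algebra with enough idempotents
\cite{Freyd}. These criteria involve nothing but properties of the category.
Their monoidal counterpart, due to Szlach\'anyi \cite[Theorem 5.5]{Sz: MM},
requires a structure as well. It says that a monoidal category
$\langle\C,\bt,e\rangle$ is equivalent to $\M_A$ for a bialgebroid $A$ if and only
if it is cocomplete Abelian and some small projective generator $g$ carries a
\emph{strong} comonoid structure, that is, one for which the convolution maps
\[
\Hom(g,x)\ot_R\Hom(g,y)\to\Hom(g,x\bt y),\qquad R=\Hom(g,e),
\]
are bijective. An equivalent condition is the existence of a strong monoidal
monadic left adjoint functor from $\C$ to a bimodule category. One would like to
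delete the word ``strong'' or, failing that, to replace the comonoid by a
condition that can be checked on $\C$. We show that the first can be done for a
large class of categories, and that the second is impossible in general.

The existence results closest to ours use the action of $\C$ on itself. Ph\`ung
H\^o Hai \cite[Section 2]{Hai} shows that for closed $\C$ the functor
$x\mapsto\Hom(g,x\bt g)$ is a right exact monoidal embedding into bimodules, and
that it is exact if $g$ is flat. Brugui\`eres, Lack and Virelizier
\cite[Section 7]{BLV} prove that every finite tensor category is the category of
finite dimensional modules over a Hopf algebroid. For comodules, \cite{Sz: fiber}
constructs fiber functors on certain additive monoidal categories with bounded
fusion and weak kernels. We need neither duals nor flatness.

Our first result is Theorem \ref{thm: main}. Suppose that the small projectives
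of a closed category are stable under the monoidal product. Then strongness can be
omitted from the criterion, provided the base algebra is allowed to have enough
idempotents instead of a unit. In particular, every Day convolution category, over
any commutative ring, is the module category of such a bialgebroid. Infinitely
many idempotents are unavoidable in this generality (Subsection \ref{ss: sym}).
For finite categories of triangular shape, however, a different construction
yields an ordinary, finite dimensional bialgebroid.

Our second result, Theorem \ref{thm: univ}, shows what happens without the
hypothesis on projectives. To a finitely presented algebra $B$ over a field we
attach a finite monoidal category $\C_B$ which has a comonoid progenerator. It has
a strong one exactly when $B$ has a nonzero finite dimensional module. Hence no
algorithm recognizes the module categories of bialgebroids, even among finite
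monoidal categories (Corollary \ref{cor: undec}).

Some ideas are borrowed from other subjects. Adjoining one index at a time is the
step by step method of algebraic logic \cite{HH: step}, where representability by
binary relations is also known to be undecidable \cite{HH: undec, HJ}. Encoding
arbitrary relations by linear equations and commutation is in the spirit of
\cite{Slofstra}. No results from these papers are used. Our source of
undecidability is a theorem of Bridson and Wilton \cite{BW}.

\section{Matrix comonoids}

Categories and functors are linear over a commutative ring $k$, and monoidal
products are bilinear. For objects we write $xy$ instead of $x\bt y$. Coherence
isomorphisms are suppressed, except where they have to be constructed.

By a \emph{monoidal module category} we mean a closed, cocomplete, Abelian
monoidal category $\C$ with a generating set of small projective objects. Its
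small projectives form an essentially small full subcategory $\Pj$, and $\C$ is
equivalent to the category of linear presheaves on $\Pj$. We say that $\Pj$ is
\emph{multiplicative} if $xy\in\Pj$ whenever $x,y\in\Pj$. The unit $e$ is not
required to lie in $\Pj$.

An algebra with enough idempotents is an associative algebra
$R=\bigoplus_{i,j\in I}\pi_iR\pi_j$ with orthogonal idempotents $\pi_i$. Its
modules are assumed to satisfy $M=\bigoplus_i M\pi_i$, and likewise for bimodules.
Thus ${}_R\M_R=\M_{R^e}$, where $R^e=R^\op\ot R$. Limits and colimits in
${}_R\M_R$ are computed on the components $\pi_iM\pi_j$.

\begin{defi}
A \emph{bialgebroid with enough idempotents} consists of such an algebra $R$, a
monoid $A$ in the category of $R^e$-bimodules, and an opmonoidal structure on the
monad $-\ot_{R^e}A$ on ${}_R\M_R$. We write $\M_A$ for the monoidal category of
modules of this monad.
\end{defi}

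For finite $I$ this is the usual notion of a right bialgebroid, in the form given
in \cite{Sz: EM, Day-Street}. The word bialgebroid without qualification always
refers to this unital case.

\begin{defi}
A \emph{matrix comonoid} $g$ in $\C$ with index set $I$ consists of objects
$g_{ij}$ and arrows $\gamma_{imj}:g_{ij}\to g_{im}g_{mj}$, $\pi_i:g_{ii}\to e$
such that
\begin{gather*}
(\gamma_{imm'}\bt 1)\ci\gamma_{im'j}=(1\bt\gamma_{mm'j})\ci\gamma_{imj},\\
(\pi_i\bt 1)\ci\gamma_{iij}=1=(1\bt\pi_j)\ci\gamma_{ijj}.
\end{gather*}
Put $U(x)_{ij}=\Hom(g_{ij},x)$ and $U(x)=\bigoplus_{i,j} U(x)_{ij}$. The products
\[
a\cdot b=(a\bt b)\ci\gamma_{imj},\qquad a\in U(x)_{im},\ b\in U(y)_{mj},
\]
with all other products zero, make $R=U(e)$ an algebra with enough idempotents and
$U$ a monoidal functor to ${}_R\M_R$. We call $g$ \emph{strong} if all the maps
\begin{equation}\label{conv}
U(x)\ot_RU(y)\to U(xy)
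\end{equation}
are bijective.
\end{defi}

If $\C$ is a monoidal module category and the $g_{ij}$ lie in $\Pj$, both sides of
(\ref{conv}) preserve colimits in each variable. It then suffices to test
strongness on $x,y\in\Pj$.

The next statement is \cite[Theorem 5.5]{Sz: MM} with an index set added, and it
has the same proof.

\begin{pro}\label{pro: reco}
For a monoidal category $\C$ and a set $I$ the following are equivalent.
\begin{enumerate}
\item $\C\simeq\M_A$ monoidally, for a bialgebroid $A$ whose base has enough
idempotents indexed by $I$.
\item There is a strong monoidal monadic left adjoint $U:\C\to{}_R\M_R$, where $R$
has enough idempotents indexed by $I$.
\item $\C$ is a monoidal module category and has a strong matrix comonoid on $I$
whose entries lie in $\Pj$ and generate $\C$.
\end{enumerate}
\end{pro}
\begin{proof}
$(2)\Rightarrow(1)$ If $L\dashv U$, then $UL$ is an opmonoidal monad and the
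comparison equivalence is strong monoidal \cite{Sz: EM}. As $UL$ preserves
colimits, it has the form $-\ot_{R^e}A$ by the Eilenberg--Watts theorem.

$(1)\Rightarrow(3)$ The category $\M_A$ consists of the modules over an algebra
with enough idempotents, and its product preserves colimits. So it is a monoidal
module category. Let $U$ be the forgetful functor and $L$ its left adjoint. The
objects $g_{ij}=L(R\pi_i\ot\pi_jR)$ represent $\pi_iU(-)\pi_j$, hence are small
projective and generate. By the Yoneda Lemma the monoidal structure of $U$ comes
from a matrix comonoid structure on them.

$(3)\Rightarrow(2)$ The functor $U$ of the matrix comonoid is faithful and
preserves limits and colimits. Being a functor between presheaf categories, it has
both adjoints. It is monadic by Beck's theorem.
\end{proof}

\section{Making a comonoid strong}

In this section $\C$ is a monoidal module category in which $\Pj$ is
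multiplicative and which is generated by a set of comonoids $c_\alpha\in\Pj$.

\begin{lem}\label{lem: counit}
For $x,y\in\Pj$ there is a comonoid $\langle c,\Delta,\eps\rangle$ with $c\in\Pj$
such that $x\bt\eps:xc\to x$ and $\eps\bt y:cy\to y$ are split epimorphisms.
\end{lem}
\begin{proof}
Let $q$ be the cokernel of the sum of the counits $\bigoplus c_\alpha\to e$. Since
$c_\beta\bt\eps_\beta$ is epic, $c_\beta q=0$ for every $\beta$. The $c_\beta$
generate, so $q=eq=0$. Hence $\bigoplus xc_\alpha\to x$ and
$\bigoplus c_\alpha y\to y$ are epic, and they have sections involving only
finitely many $\alpha$. Let $c$ be the direct sum of these comonoids.
\end{proof}

A right comodule over a matrix comonoid $g$ is a family of objects $N_h$, $h\in I$,
with arrows $\delta_{mh}:N_h\to N_mg_{mh}$ that are coassociative and counital.
The rows $g_{i\bullet}$ are examples. If $N$ is a right comodule, so is $xN$.

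The following construction is dual to forming the ring of a Morita context and
then adjoining the missing unit.

\begin{lem}\label{lem: ext}
Let $g$ be a matrix comonoid on $I$ and $N$ a right comodule, both with entries in
$\Pj$. Let $i\in I$, $x\in\Pj$, and let $z:g_{i\bullet}\to xN$ be a comodule map.
Let $c\in\Pj$ be a comonoid for which $x\bt\eps$ is epic. Then $g$ extends to a
matrix comonoid on $I\sqcup\{*\}$ with
\[
g_{h*}=g_{hi}xc,\qquad g_{*h}=cN_h,\qquad g_{**}=c\oplus cN_ixc\qquad(h\in I).
\]
Put $\xi=\pi_i\bt x\bt\eps\in U(x)_{i*}$, and for $w:N_h\to y$ put
$[w]=\eps\bt w\in U(y)_{*h}$. Then
\begin{equation}\label{ext}
\xi\cdot[w]=(x\bt w)\ci z_h,\qquad
[w]\cdot b=[(w\bt b)\ci\delta_{hl}]
\end{equation}
for all $h,l\in I$ and $b\in U(y')_{hl}$.
\end{lem}
\begin{proof}
Choose a section $\nu:x\to xc$ of $x\bt\eps$. To each $a\in I\sqcup\{*\}$ we attach
an index $s(a)\in I$, an object $X_a$, a right comodule $G^a$ and a comodule map
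$\zeta^a:g_{s(a)\bullet}\to X_aG^a$. For $a\in I$ these are $a$, $e$,
$g_{a\bullet}$ and the identity. For the new index they are
\[
s(*)=i,\quad X_*=xc,\quad G^*=cN,\quad
\zeta^*=(x\bt\Delta\bt N)\ci(\nu\bt N)\ci z .
\]
Put $\bar g_{ab}=G^a_{s(b)}X_b$ and let $\bar\gamma_{amb}$ be the composite
\[
G^a_{s(b)}X_b\xrightarrow{\ \delta\ }G^a_{s(m)}g_{s(m)s(b)}X_b
\xrightarrow{\ \zeta^m\ }G^a_{s(m)}X_mG^m_{s(b)}X_b .
\]
On $I$ this is the given structure. Since $\zeta^m$ is a comodule map, both
iterated comultiplications through $m$ and $m'$ equal the iterated coaction of
$G^a$ followed by $\zeta^m\bt\zeta^{m'}$. So $\bar\gamma$ is coassociative. The
counit laws at the indices in $I$ follow from those of $g$ and $G^a$.

The comultiplication of the outer factor $c$ gives coactions
$\lambda:\bar g_{*b}\to c\,\bar g_{*b}$ and $\rho:\bar g_{a*}\to\bar g_{a*}c$. They
commute with each other on $\bar g_{**}$. They also commute with $\bar\gamma$,
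which does not touch the outer factors. Coassociativity of $\Delta$ gives
\begin{equation}\label{middle}
(\rho\bt1)\ci\bar\gamma_{a*b}=(1\bt\lambda)\ci\bar\gamma_{a*b}.
\end{equation}
Now set $g_{**}=c\oplus\bar g_{**}$, $\pi_*=(\eps,0)$, and $g_{ab}=\bar g_{ab}$
otherwise. On $\bar g_{ab}$ let $\gamma_{amb}$ be $\bar\gamma_{amb}$, plus
$\lambda$ if $a=m=*$, plus $\rho$ if $m=b=*$. On the summand $c$ let it be $\Delta$
if $m=*$ and zero otherwise.

The counit laws, and coassociativity on $c$, are clear. On $\bar g_{ab}$ we sort
the components of the coassociativity equation by the type of their target. Type
$\bar g\bar g\bar g$ is coassociativity of $\bar\gamma$. Types $c\bar g\bar g$ and
$\bar g\bar gc$ say that $\bar\gamma$ commutes with the coactions. Type
$\bar gc\bar g$ is (\ref{middle}). The three types with two factors $c$ are the
bicomodule laws, and in type $ccc$ both sides vanish.

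Finally, (\ref{ext}) follows from the counit laws and $(x\bt\eps)\ci\nu=1$.
\end{proof}

\begin{pro}\label{pro: strong}
Every matrix comonoid with entries in $\Pj$ extends, on a larger index set, to a
strong matrix comonoid with entries in $\Pj$.
\end{pro}
\begin{proof}
Let $x,y\in\Pj$. We first remove a single defect of (\ref{conv}). The comonoids $c$
that we need are supplied by Lemma \ref{lem: counit}.

(1) Let $f\in U(xy)_{il}$. Apply Lemma \ref{lem: ext} with $N=yg_{l\bullet}$ and
$z_h=(f\bt1)\ci\gamma_{ilh}$. In the extension we have $f=\xi\cdot[y\bt\pi_l]$.

(2) Let $a_t\in U(x)_{im_t}$ and $b_t\in U(y)_{m_tl}$, $1\le t\le r$, satisfy
$\sum a_t\cdot b_t=0$. We construct an extension in which $\sum a_t\ot_Rb_t=0$.

Apply Lemma \ref{lem: ext} with the zero object in place of $x$, with
$N=yg_{l\bullet}$, and with $c$ such that $\eps\bt y$ is split epic. Call the new
index $m_0$, and put $a_0=0$ and $b_0=[y\bt\pi_l]$. Over the extended comonoid
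consider the comodule map
\[
\phi_h:\bigoplus_{t=0}^r g_{m_th}\to yg_{lh}
\quad\text{with components}\quad(b_t\bt1)\ci\gamma_{m_tlh}.
\]
For $h\ne m_0$ its component $t=0$ is $\eps\bt yg_{lh}$. For $h=m_0$ its target is
zero. So every $\phi_h$ is split epic. The kernels $N'_h$ therefore lie in $\Pj$,
are preserved by monoidal products, and form a right comodule $N'$.

The arrows $(a_t\bt1)\ci\gamma_{im_th}$ form a comodule map
$g_{i\bullet}\to x\bigoplus_t g_{m_t\bullet}$. Its composite with $x\bt\phi_h$ is
$((\sum a_t\cdot b_t)\bt1)\ci\gamma_{ilh}=0$, so it factors through a comodule map
$z:g_{i\bullet}\to xN'$. Apply Lemma \ref{lem: ext} again, this time to $z$. Let
$w_t:N'_{m_t}\to e$ be the $t$-th projection followed by $\pi_{m_t}$. Then
$[w_t]\in R$, and (\ref{ext}) gives
\[
\xi\cdot[w_t]=a_t,\qquad
\sum_{t=0}^r[w_t]\cdot b_t=\big[(y\bt\pi_l)\ci\phi_l|_{N'_l}\big]=0 .
\]
Hence $\sum a_t\ot_Rb_t=\xi\ot_R\sum[w_t]\cdot b_t=0$.

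(3) An extension changes neither the old entries nor the old structure maps. So
the union of a chain of extensions is a matrix comonoid with entries in $\Pj$, and
the equations achieved in (1) and (2) persist in it. For a given $g$, the data in
(1) and (2), with $x,y$ in a skeleton of $\Pj$, form a set. Well-order this set and
treat its members in turn, taking unions at limit ordinals. Repeat this with the
resulting comonoid, and so on, countably many times. Every element of either side
of (\ref{conv}) for the final union involves finitely many indices, so it occurs
after finitely many rounds. Thus (\ref{conv}) is bijective for all $x,y\in\Pj$.
\end{proof}

\section{Triangular categories}

In this section and the next, $k$ is a field. A monoidal module category is called
\emph{finite} if it is equivalent to $\M_\Lambda$ with $\Lambda$,
$\Lambda\bt\Lambda$ and $e$ finite dimensional.

\begin{defi}
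A \emph{triangular category} of length $n$ is given by categories
$\C_{ij}=\M_{\Lambda_{ij}}$, $0\le i<j\le n$, by products
$\C_{ij}\times\C_{jl}\to\C_{il}$ preserving colimits in each variable, and by
associators satisfying the pentagon equation. We let $\C_{ii}=\M_k$ act by $\ot$
and give $\C=\prod_{i\le j}\C_{ij}$ the matrix product
$(xy)_{il}=\bigoplus_jx_{ij}y_{jl}$. The entry $\C_{0n}$ is called the
\emph{corner}.
\end{defi}

This is a monoidal module category whose unit is small projective. We write
$\Pj_{ij}$ for the small projectives of $\C_{ij}$. The procedure of Proposition
\ref{pro: strong} gives no bound on the index set, even for triangular categories.
We replace it by a finite one.

\begin{pro}\label{pro: finite}
A finite triangular category with multiplicative $\Pj$ has a small projective
generator with a strong comonoid structure.
\end{pro}
\begin{proof}
All algebras and modules in this proof are finite dimensional. By descending
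induction on $j$ we construct algebras $R_j$ and linear functors
$U_{jl}:\Pj_{jl}\to{}_{R_j}\M_{R_l}$, $l>j$, with associative products. The algebra
$R_j$ will consist of the triangular $2\times2$ matrices over an algebra $D_j$. So
a right $R_j$-module is a map $d:M^1\to M^0$ of right $D_j$-modules, and there is a
projection $R_j\to D_j$ with $M\ot_{R_j}D_j=\coker d$.

(1) \emph{Rows.} Suppose that the data with indices $\ge m$ have been constructed,
and let $i<m$. An \emph{$(i,m)$-row} $E$ is a family of linear functors
$E_j:\Pj_{ij}\to\M_{R_j}$, $j\ge m$, with natural, associative, right $R_l$-linear
products
\[
E_j(x)\ot_{R_j}U_{jl}(y)\to E_l(xy),\qquad m\le j<l .
\]
Rows form an Abelian category, with exactness tested objectwise. For $j\ge m$ the
family $U_j=(U_{jl})_{l>j}$ is a $(j,j+1)$-row. We shall always have
\[
D_j=k\times\End(U_j),
\]
with $R_j$ acting on $U_j$ from the left through $R_j\to D_j\to\End(U_j)$.

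Let $j>i$, $j\ge m-1$ and $x\in\Pj_{ij}$. Since $\Pj$ is multiplicative, the
functors $y\mapsto E_l(xy)$, $l>j$, form a $(j,j+1)$-row $E[x]$. For $j\ge m$ the
products starting from $E_j$ amount to natural $D_j$-linear maps
\[
\coker E_j(x)\to\Hom(U_j,E[x]).
\]
We call $E$ \emph{good} if all these maps are bijective. In that case $E[x]$ is
good too, because $E[x][y]=E[xy]$.

(2) \emph{The induction.} Along with the data with indices $\ge m$ we construct,
for every $i<m$, a good $(i,m)$-row $\Gamma$ with three properties.
\begin{itemize}
\item[(a)] As a functor to vector spaces, each $\Gamma_j$ is represented by a
progenerator of $\C_{ij}$.
\item[(b)] $\Hom(\Gamma,-)$ is exact on short exact sequences of good rows.
\item[(c)] Every good row is a quotient of some $\Gamma^{\oplus r}$ with good
kernel.
\end{itemize}
For $m=n+1$ the only row is zero, and there is nothing to do. To pass from $m+1$ to
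$m$, let $U_m$ be the $(m,m+1)$-row with these properties. This defines $D_m$ and
$R_m$.

Now fix $i<m$, and let $\Gamma'$ be the $(i,m+1)$-row with these properties. The
category of linear functors from $\Pj_{im}$ to right $D_m$-modules has the
projective generator $F=\Hom(\Lambda_{im},-)\ot D_m$. An $(i,m+1)$-row $E'$ defines
an object $HE'=\Hom(U_m,E'[-])$ of this category. By (b) for $U_m$, the functor $H$
is exact on short exact sequences of good rows. A good $(i,m)$-row $E$ is the same
as a good $(i,m+1)$-row $E'$ together with an exact sequence
\[
E^1\xrightarrow{\ d\ }E^0\to HE'\to0 .
\]
Choose a presentation $F^{\oplus a}\to F^{\oplus b}\to H\Gamma'\to0$ and put
\[
\Gamma=(\Gamma',F^{\oplus a}\to F^{\oplus b})\oplus(0,F\xrightarrow{1}F)
\oplus(0,F\to0).
\]
Property (a) holds since $D_m\ne0$.

For (b), let $0\to K\to E\to G\to0$ be an exact sequence of good rows. We claim
that the maps
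\[
E^0\to G^0\times_{HG'}HE',\qquad E^1\to G^1\times_{G^0}\ker(E^0\to HE')
\]
are onto. In both cases one lifts the first coordinate and then corrects the
second. For the first map this uses surjectivity of
$K^0\to HK'=\ker(HE'\to HG')$. For the second it uses exactness of
$K^1\to K^0\to HK'$ and injectivity of $HK'\to HE'$. A morphism $\Gamma\to G$ can
now be lifted to $E$ in three steps: on $\Gamma'$ by induction, and then on
$\Gamma^0$ and $\Gamma^1$ by projectivity.

For (c), let $G$ be good. Choose an epimorphism $\Gamma'^{\oplus r}\to G'$ with
good kernel $K'$ and lift it to the presentations. Add copies of the second summand
of $\Gamma$ to make the map onto $G^1$, and copies of the third to make it onto
$\ker d_G$. The resulting map $E\to G$ is onto on $G^1$ and on $\coker d_G$, hence
also on $G^0$. Let $K$ be its kernel. As $\ker d_E\to\ker d_G$ is onto, the Snake
Lemma gives $\coker d_K=\ker(HE'\to HG')=HK'$. So $K$ is good. Adding further
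summands of $\Gamma$, mapped to zero, turns $E$ into a sum of copies of $\Gamma$.

(3) \emph{Strongness.} Let $G$ be a good $(j,j+1)$-row. By (b) and (c) there is an
exact sequence $U_j^{\oplus s}\to U_j^{\oplus r}\to G\to0$ which stays exact under
$\Hom(U_j,-)$. Hence evaluation $\Hom(U_j,G)\ot_{D_j}U_j\to G$ is an isomorphism.
For $G=U_i[x]$ this shows that the product
\[
U_{ij}(x)\ot_{R_j}U_{jl}(y)\cong\Hom(U_j,U_i[x])\ot_{D_j}U_{jl}(y)\to U_{il}(xy)
\]
is bijective. Put $R=\prod R_j$ and $U_{jj}(V)=V\ot R_j$. Then
$U(x)=\bigoplus U_{ij}(x_{ij})$ is a strong monoidal functor $\Pj\to{}_R\M_R$. By
(a) its underlying functor is represented by a progenerator $g$ of $\C$. The Yoneda
Lemma makes $g$ a comonoid, and this comonoid is strong.
\end{proof}

\section{The monoidal category of a presentation}

\subsection{Operations on triangular categories}

Let $\C$ be triangular and let $T:\C_{0n}\to\M_\Lambda$ preserve colimits. We
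obtain a triangular category $T_*\C$ with corner $\M_\Lambda$ by applying $T$ to
all products and associators that take values in the corner.

Two triangular categories $\C$, $\C'$ of lengths $n$, $n'$ have a
\emph{concatenation} $\C*\C'$ of length $n+n'$. It agrees with $\C$ on the indices
$0,\dots,n$ and with $\C'$ on $n,\dots,n+n'$. For $i<n$ and $j>0$ its entry at
$(i,n+j)$ is the category $\C_{in}\ot\C'_{0j}$ of modules over
$\Lambda_{in}\ot\Lambda'_{0j}$. The product $\C_{in}\times\C'_{0j}\to
\C_{in}\ot\C'_{0j}$ is the tensor product over $k$. The remaining products and the
associators are induced by $\C$ on the first factor and by $\C'$ on the second.
Concatenation preserves finiteness and multiplicativity of $\Pj$.

An \emph{embedding} of triangular categories is a strong monoidal functor given by
faithful, exact, colimit preserving functors on the entries. It is
\emph{continuous} if it preserves limits too. The entries of a continuous embedding
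are given by bimodules that are progenerators over the source algebras. So the
concatenation of two continuous embeddings is a continuous embedding.

\subsection{A forced splitting}

Fix $m\ge1$. Let $\Q$ be the free linear category on the quiver with vertices $W'$,
$W$, $H$ and arrows
\[
u:W'\to W,\qquad h_1,\dots,h_m:H\to W .
\]
Let $\W$ be the category of presheaves on $\Q$, and identify the vertices with the
presheaves they represent. In $\W$ there is an exact sequence
\[
0\to W'\xrightarrow{\ u\ }W\xrightarrow{\ v\ }W''\to0
\]
which does not split. We shall make it split in every bimodule representation.

Let $\A$ be the category of linear maps $M=(d:M^0\to M^1)$. Its indecomposable
projectives are $K=(0\to k)$ and $P=(k\xrightarrow{1}k)$. The inclusion
$\iota:K\to P$ has cokernel $S=(k\to0)$. Define $\Phi:\A\to\W$ by
\[
\Phi M=(\coker d\ot W')\oplus(M^0\ot W''),
\]
so that $\Phi K=W'$, $\Phi P=\Phi S=W''$ and $\Phi\iota=0$. Let
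$\Psi:\A\times\A\to\W$ be the functor, preserving colimits in each variable, with
\begin{gather*}
\Psi(K,K)=0,\qquad\Psi(K,P)=\Psi(P,K)=W',\qquad\Psi(P,P)=W,\\
\Psi(\iota,P)=u,\qquad\Psi(P,\iota)=-u .
\end{gather*}
There are natural maps $\Psi(M,P)\to\Phi M\leftarrow\Psi(P,M)$, equal to the
identity for $M=K$ and to $v$ for $M=P$. They induce isomorphisms
\begin{equation}\label{asso}
\Psi(M,S)\cong\Phi M\cong\Psi(S,M).
\end{equation}

We define a finite triangular category $\G$ of length $4$. Its entries are
\[
\G_{i-1,i}=\M_k,\qquad\G_{ij}=\A\quad(j-i=2,3),\qquad\G_{04}=\W .
\]
Let $x_i$ be the object $k$ of $\G_{i-1,i}$ and put $x_ix_{i+1}=S$. Multiplication
of $\G_{ij}$ by an adjacent $x_l$, on either side, is the identity functor of $\A$
if $j-i=2$, and it is $\Phi$ if $j-i=3$. The product
$\G_{02}\times\G_{24}\to\G_{04}$ is $\Psi$. The associators of $(M,x_3,x_4)$ and
$(x_1,x_2,M)$ are given by (\ref{asso}), and the others are identities. The only
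pentagon is that of $(x_1,x_2,x_3,x_4)$. It commutes because the two isomorphisms
$\Psi(S,S)\cong W''$ in (\ref{asso}) are both induced by $v$.

\begin{lem}\label{lem: split}
Let $\C$ be a triangular category which agrees with $\G$ on five consecutive
indices, and let $U:\C\to{}_R\M_R$ be exact and strong monoidal. Then $U(u)$ is a
split monomorphism of bimodules.
\end{lem}
\begin{proof}
We write the monoidal structure of $U$ as multiplication and omit $U$ from arrows.
Let $a_i\in U(x_i)$, $1\le i\le4$. For $i=1,2,3$ choose $p_i\in U(P)$ lifting
$a_ia_{i+1}\in U(S)$, where $P$ and $S$ are taken in $\G_{i-1,i+1}$. By exactness
there are unique $\kappa$, $\kappa'$ such that
\[
p_1a_3-a_1p_2=\iota\kappa,\qquad p_2a_4-a_2p_3=\iota\kappa'.
\]
Both $\kappa a_4$ and $a_1\kappa'$ lie in $U(\Phi K)=U(W')$. Put
\[
\sigma(a_1,a_2,a_3,a_4)=p_1p_3-u(\kappa a_4+a_1\kappa')\ \in U(W).
\]
This does not depend on the lifts. Indeed, adding $\iota\lambda$ to one of them
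changes the ingredients as follows, and in each line the contributions to $\sigma$
cancel.
\[
\begin{array}{c|ccc}
 & p_1p_3&\kappa&\kappa'\\ \hline
p_1& u((\lambda a_3)a_4)&\lambda a_3&0\\
p_2&0&-a_1\lambda&\lambda a_4\\
p_3&-u(a_1(a_2\lambda))&0&-a_2\lambda
\end{array}
\]
Choosing the lifts additively, we see that $\sigma$ is additive in each variable.
It is also $R$-balanced. To move $r\in R$ from $a_1$ to $a_2$, take a common $p_1$
and $p_3$ and replace $p_2$ by $rp_2$. To move it from $a_2$ to $a_3$, compare the
lifts $(p_1r,p_2,p_3)$ and $(p_1,p_2,rp_3)$. The third case is symmetric to the
first. The lifts $rp_1$ and $p_3r$ show that $\sigma$ is left and right $R$-linear.

Thus $\sigma$ is a bimodule map on $U(x_1)\ot_R\dots\ot_RU(x_4)\cong U(W'')$. Since
$v(p_1p_3)=a_1a_2a_3a_4$, it is a section of $U(v)$.
\end{proof}

Once the sequence is split, the projectives can be made multiplicative. Let
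$\tilde\Q$ be the free linear category with vertices $W'$, $H$, $W''$ and arrows
$h'_t:H\to W'$, $h''_t:H\to W''$, $1\le t\le m$. Let $\tilde\W$ be its presheaf
category. Define a colimit preserving functor $J:\W\to\tilde\W$ by
\[
JW'=W',\quad JH=H,\quad JW=W'\oplus W'',\quad Ju=(1,0),\quad Jh_t=(h'_t,h''_t).
\]
The functors $\Hom(W',J-)$, $\Hom(W'',J-)$ and $\Hom(H,J-)$ are represented by
$W'$, $W$ and $H\oplus W'^{\oplus m}$, respectively, as one checks on $\Q$. So $J$
is faithful and preserves limits.

\begin{lem}\label{lem: tilde}
There is a finite triangular category $\tilde\G$ with corner $\tilde\W$ and
multiplicative $\Pj$, and a continuous embedding $\G\to\tilde\G$ which is $J$ on
the corner.
\end{lem}
\begin{proof}
Give $\A$ the truncated tensor product of complexes,
\[
M\odot N=\big(M^0\ot N^0\xrightarrow{(d\ot1,\,1\ot d)}
M^1\ot N^0\oplus M^0\ot N^1\big),
\]
whose unit is $S$. We have $K\odot K=0$, $K\odot P=P\odot K=K$ and
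$P\odot P\cong P\oplus K$. Take the triangular category of length $4$ with entries
$\A$ for all $i<j$ and products $\odot$. Let $\tilde\G$ be obtained from it by
applying $J\Phi$ to the corner. Since $J\Phi K=W'$ and $J\Phi P=W''$ are projective
in $\tilde\W$, the small projectives of $\tilde\G$ are multiplicative.

The embedding sends $x_i$ to $S$, is the identity on the entries $\A$, and is $J$
on the corner. For all products except $\Psi$ its monoidal structure is given by
the unit constraints of $\odot$. For $\Psi$, let $p\in P^0$ and $q=dp\in P^1$ be
the basis vectors. In the cokernel of the differential of $P\odot P$ we have
$p\ot q=-q\ot p$. Using $q\ot p$ as a basis of this cokernel we get
\[
J\Phi(P\odot P)=W'\oplus W'',\qquad J\Phi(\iota\odot P)=Ju,\qquad
J\Phi(P\odot\iota)=-Ju .
\]
This gives a natural isomorphism $J\Psi(M,N)\cong J\Phi(M\odot N)$. The maps
$J\Phi(M\odot P)\to J\Phi M\leftarrow J\Phi(P\odot M)$ induced by $P\to S$ are the
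identity for $M=K$ and $Jv$ for $M=P$. So the isomorphisms (\ref{asso}) correspond
to the unit constraints of $\odot$, and all associators are respected.
\end{proof}

\subsection{Quadratic equations}

By introducing generators for subwords, any finite presentation of a unital algebra
can be brought effectively to the form
\begin{equation}\label{pres}
B=k\langle b_1,\dots,b_r\rangle\Big/
\Big(\sum_{i,j=0}^r\lambda^s_{ij}b_ib_j\Big)_s,\qquad b_0=1 .
\end{equation}
Consider the flag
\[
V_0=k^{r+1}\ \subset\ V_1=V_0\oplus k\ \subset\ V_2=V_1\oplus k^{r+1},
\]
and let $m=\dim V_2$. Let $E\subset\Hom(V_2,V_0)$ and $F\subset\Hom(V_2,V_1)$ be
the spaces of block matrices of the forms
\[
\begin{pmatrix}\mu1&\beta&\chi\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}\mu1&0&0\\0&\mu&\alpha\end{pmatrix},
\]
respectively. Here $\mu$ is a scalar and $\alpha$ is an arbitrary row. The column
$\beta$ and the square matrix $\chi$, indexed by $0,\dots,r$, are subject to the
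linear equations
\begin{equation}\label{lin}
\beta_0=\mu,\qquad\chi_{0j}=\beta_j,\qquad\sum_{i,j}\lambda^s_{ij}\chi_{ij}=0 .
\end{equation}
We regard $E$ and $F$ as subspaces of $\End V_2$ and define a bilinear functor $T$
on $\Q\times\Q$ by the table
\[
\begin{array}{c|ccc}
T(X,Y)&Y=W'&Y=W&Y=H\\ \hline
X=W'&V_0&V_0&E\\
X=W&V_1&V_2&E\oplus k1\\
X=H&F&F\oplus k1&0
\end{array}
\]
In either variable $u$ acts by inclusion, and $h_t$ acts by evaluation at the
$t$-th basis vector of $V_2$. The actions in the two variables commute. So $T$
extends to a colimit preserving functor $\W\ot\W\to\M_k$.

\begin{lem}\label{lem: quad}
Let $Z$ be a unital algebra, and regard $T\ot Z$ as a functor to right $Z$-modules.
There is an algebra map $B\to Z$ if and only if there are retractions
\[
\rho_Y:T(W,Y)\ot Z\to T(W',Y)\ot Z,\qquad
\rho'_X:T(X,W)\ot Z\to T(X,W')\ot Z
\]
of the inclusions, natural in $X,Y\in\Q$, such that
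\begin{equation}\label{comm}
\rho_{W'}\ci\rho'_W=\rho'_{W'}\ci\rho_W .
\end{equation}
\end{lem}
\begin{proof}
Naturality of $\rho$ in the $h_t$ gives $\rho_W=\rho_H(1)\in E\ot Z$. Naturality in
$u$ says that $\rho_{W'}$ is the restriction of $\rho_W$. Conversely, any
$\rho_W\in E\ot Z$ with $\mu=1$ determines a natural retraction in this way.
Likewise the natural retractions $\rho'$ correspond to the elements
$\rho'_W\in F\ot Z$ with $\mu=1$, and $\rho'_{W'}$ is the identity. Equation
(\ref{comm}) therefore reads
\[
\begin{pmatrix}1&\beta\end{pmatrix}
\begin{pmatrix}1&0&0\\0&1&\alpha\end{pmatrix}
=\begin{pmatrix}1&\beta&\chi\end{pmatrix},
\qquad\text{that is,}\qquad\chi_{ij}=\beta_i\alpha_j .
\]
Under this substitution (\ref{lin}) becomes $\beta_0=1$, $\alpha_j=\beta_j$ and
$\sum\lambda^s_{ij}\beta_i\beta_j=0$.
\end{proof}

\begin{defi}
The monoidal category of the presentation (\ref{pres}) is $\C_B=T_*(\G*\G)$. It is
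a finite triangular category of length $8$. We write $L$ for the object $k$ of its
corner $\M_k$.
\end{defi}

\begin{pro}\label{pro: CB}\leavevmode
\begin{enumerate}
\item For every exact strong monoidal functor $U:\C_B\to{}_R\M_R$ there is an
algebra map $B\to\End_{R^e}(U(L))$.
\item If $B\ne0$, there is an embedding of $\C_B$ into a triangular category $\D$
with multiplicative $\Pj$.
\item If $B$ has a nonzero finite dimensional module, then $\D$ can be chosen
finite and the embedding continuous.
\end{enumerate}
\end{pro}
\begin{proof}
(1) Let $X$ be a vertex in the first copy of $\W$ and $Y$ a vertex in the second.
Then $U(X)\ot_RU(Y)\cong T(X,Y)\ot U(L)$, naturally in $X$ and $Y$. Lemma
\ref{lem: split} provides bimodule retractions $\tau$ and $\tau'$ of $U(u)$ for the
two copies. The maps $\rho_Y=\tau\ot_RU(Y)$ and $\rho'_X=U(X)\ot_R\tau'$ are natural
retractions and satisfy (\ref{comm}). They are matrices over
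$Z=\End_{R^e}(U(L))$, so Lemma \ref{lem: quad} applies.

(2), (3) In case (2) let $\V=\M_B$ and $N=B_B$. In case (3) let $\V=\M_k$ and let
$N$ be a nonzero finite dimensional left $B$-module. In both cases $N$ is a nonzero
small projective of $\V$ with an algebra map $B\to\End_\V(N)$. So Lemma
\ref{lem: quad} gives retractions $\rho$, $\rho'$ for the functor
$T\ot N:\Q\times\Q\to\V$.

The retraction $\rho$ decomposes $T(W,-)\ot N$ as $(T(W',-)\ot N)\oplus\ker\rho$.
We take $\ker\rho$ as the value at $W''$, and the two components of $h_t$ as the
values at $h'_t$ and $h''_t$. This defines a functor on $\tilde\Q\times\Q$. By
(\ref{comm}), $\rho'$ respects the decomposition, so it is natural on $\tilde\Q$,
and we can repeat the step in the second variable. We obtain a colimit preserving
functor $\tilde T:\tilde\W\ot\tilde\W\to\V$ with
\[
\tilde T\ci(J\ot J)\cong T\ot N .
\]
Its values on pairs of vertices are summands of finite sums of copies of $N$. Hence
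$\D=\tilde T_*(\tilde\G*\tilde\G)$ has multiplicative $\Pj$. Away from the corner
we embed $\C_B$ into $\D$ by the concatenation of two copies of the embedding of
Lemma \ref{lem: tilde}. On the corner we use $-\ot N:\M_k\to\V$, and the displayed
isomorphism supplies the monoidal structure there. In case (3) the category $\D$ is
finite and $-\ot N$ preserves limits.
\end{proof}

\section{Module categories of bialgebroids}

We can now remove strongness from the criterion. In the first theorem $k$ is again
an arbitrary commutative ring.

\begin{thm}\label{thm: main}
Let $\C$ be a monoidal category in which the product of two small projective
objects is small projective. The following are equivalent.
\begin{enumerate}
\item $\C$ is monoidally equivalent to $\M_A$ for a bialgebroid $A$ with enough
idempotents.
\item There is a strong monoidal monadic left adjoint $\C\to{}_R\M_R$ for an
algebra $R$ with enough idempotents.
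\item $\C$ is closed, cocomplete and Abelian, and is generated by a set of small
projective objects each of which admits a comonoid structure.
\end{enumerate}
If the unit is small projective, the comonoid structures can be omitted from (3).
If $k$ is a field and $\C$ is a finite triangular category, then (1) holds with an
ordinary, finite dimensional bialgebroid $A$.
\end{thm}
\begin{proof}
$(1)\Leftrightarrow(2)$ This is part of Proposition \ref{pro: reco}.

$(1)\Rightarrow(3)$ Let $g$ be the matrix comonoid of Proposition \ref{pro: reco}.
For each finite $I_0\subset I$ the object $\bigoplus_{i,j\in I_0}g_{ij}$ is a
comonoid, with comultiplication $\sum_{m\in I_0}\gamma_{imj}$ and counit given by
the $\pi_i$. These comonoids are small projective and generate.

$(3)\Rightarrow(1)$ Place the given comonoids on the diagonal of a matrix comonoid
whose other entries are zero. Extend it to a strong one by Proposition
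\ref{pro: strong}, and apply Proposition \ref{pro: reco}.

For every object $x$, the object $e\oplus x$ is a comonoid in which $e$ is
grouplike and $x$ is primitive. This proves the statement about the unit. The last
statement follows from Proposition \ref{pro: finite} and
\cite[Theorem 5.5]{Sz: MM}, the bialgebroid being $A=\End g$.
\end{proof}

The categories $\C_B$ have a small projective unit. So they satisfy (3), even with
a single generator. Nevertheless the existence of a strong comonoid progenerator in
them is as hard as solving arbitrary polynomial equations in matrices.

\begin{thm}\label{thm: univ}
Let $k$ be a field and $B$ a finitely presented $k$-algebra. The following are
equivalent.
\begin{enumerate}
\item $\C_B$ is monoidally equivalent to $\M_A$ for a bialgebroid $A$.
\item $\C_B$ is monoidally equivalent to $\M_A$ for a bialgebroid $A$ with enough
idempotents.
\item $B$ has a nonzero finite dimensional module.
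\end{enumerate}
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$ is trivial.

$(2)\Rightarrow(3)$ Let $U$ be the forgetful functor and $g$ its matrix comonoid.
By Proposition \ref{pro: CB}\,(1), $B$ acts on $U(L)$ by bimodule maps. So it acts
on each component $\pi_iU(L)\pi_j=\Hom(g_{ij},L)$. These spaces are finite
dimensional, since the $g_{ij}$ are small projectives of a finite category. One of
them is nonzero, since $U$ is faithful.

$(3)\Rightarrow(1)$ Take the continuous embedding $\C_B\to\D$ of Proposition
\ref{pro: CB}\,(3). Compose it with the functor $\Hom(g,-):\D\to{}_R\M_R$ provided
by Proposition \ref{pro: finite}, where $R$ is unital. The composite is strong
monoidal and faithful, and it preserves limits and colimits. So it is a monadic
left adjoint, and Proposition \ref{pro: reco} applies with a one-element index set.
\end{proof}

A finite monoidal module category is described by finitely many scalars. They are
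the structure constants of $\Lambda$, of $e$ and of $\Lambda\bt\Lambda$ with its
three actions, and the matrices of the coherence isomorphisms at $\Lambda$.

\begin{cor}\label{cor: undec}
Let $k$ be any field. There is no algorithm which decides whether a finite monoidal
module category, given by scalars in the prime field of $k$, is monoidally
equivalent to the category of modules over a bialgebroid. This remains true for
bialgebroids with enough idempotents.
\end{cor}
\begin{proof}
By \cite[Theorem A]{BW}, no algorithm decides whether a finitely presented group
has a nontrivial finite quotient. Let $G$ be a finitely presented group with
generators $s_i$. Let $B$ be obtained from $kG$ by adjoining noncommuting
generators $y_i,z_i,y'_i,z'_i$ subject to the single relation
\[
\sum_i\big(y_i(s_i-1)z_i+y'_i(s_i-1)z'_i\big)=1 .
\]
On a nonzero finite dimensional $B$-module, $G$ acts nontrivially. Finitely
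generated linear groups are residually finite \cite{Malcev}, so in this case $G$
has a nontrivial finite quotient.

Conversely, let $\bar G$ be a nontrivial finite quotient, and let $s_i$ have
nontrivial image in it. Then $s_i-1$ has rank at least $|\bar G|/2$ on $k\bar G$.
So the identity of $k\bar G$ is a sum of two operators factoring through $s_i-1$,
and $k\bar G$ becomes a $B$-module.

The scalars describing $\C_B$ lie in the prime field and can be computed from the
presentation of $G$. The claim now follows from Theorem \ref{thm: univ}.
\end{proof}

\section{Examples}

\subsection{Day convolution}

Let $\mathcal{S}$ be any small linear monoidal category over a commutative ring,
and let $\C$ be its presheaf category with the convolution product \cite{Day}. The
small projectives are the summands of finite sums of representables. They are
multiplicative and include the unit. By Theorem \ref{thm: main}, $\C$ is the module
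category of a bialgebroid with enough idempotents. No condition on $\mathcal{S}$ is
needed.

\subsection{Graded categories}

Let $k$ be a field. Let $\C=\C_0\times\dots\times\C_n$ be a finite monoidal module
category with multiplicative $\Pj$, graded so that $\C_0=\M_k$ contains the unit
and products of total degree above $n$ vanish. Then $x\mapsto(x_{j-i})_{i\le j}$ is
a faithful strong monoidal functor to the triangular category with entries
$\C_{j-i}$, and it preserves limits and colimits. As in the proof of Theorem
\ref{thm: univ}, it follows that $\C\simeq\M_A$ for a finite dimensional
bialgebroid $A$.

Such categories are in general out of reach of the functor $\Hom(g,-\bt g)$. For
instance, take $n=2$, $\C_1=\M_\Lambda$ with $\Lambda=k[t]/(t^2)$, $\C_2=\M_k$, and
$xy=(x/xt)\ot(y/yt)$ for $x,y\in\C_1$. For a progenerator $g$, neither $-\bt g$ nor
$g\bt-$ is exact.

\subsection{The infinite symmetric group}\label{ss: sym}

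Let $k$ be a field and linearize the groupoid of sets that are empty or countably
infinite, with disjoint union as product. Its convolution category is
$\C=\M_k\times\M_{kG}$, where $G$ is the group of all permutations of $\mathbb{N}$.
It has multiplicative $\Pj$ and the comonoid progenerator $e\oplus kG$.

Let $x$ be the trivial $G$-module. Then $xx$ is induced from the subgroup
$G\times G$ of infinite index. For every progenerator $g$, therefore, $\Hom(g,x)$
is finite dimensional while $\Hom(g,xx)$ is not. So no comonoid progenerator is
strong, and the bialgebroid of Theorem \ref{thm: main} cannot always be chosen
unital. We do not know whether it can be chosen unital for every finite category
satisfying the hypothesis and condition (3) of that theorem.

\subsection{Exact but not monadic}

Over a field let $B=k\langle y_1,y_2,z_1,z_2\rangle/(y_iz_j-\delta_{ij})$. This
algebra acts on every vector space $V$ with $V\cong V\oplus V$, so $B\ne0$. It has
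no nonzero finite dimensional module. By Proposition \ref{pro: CB}\,(2) and Theorem
\ref{thm: main}, the category $\C_B$ has a faithful, exact, strong monoidal left
adjoint functor to the bimodules over an algebra with enough idempotents. By
Theorem \ref{thm: univ} it has no monadic one. So, even for finite categories,
``monadic'' cannot be weakened to ``faithful and exact'' in Proposition
\ref{pro: reco}.

\end{document}
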